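\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{assumption}{Assumption}[section]
\newcommand{\Cbb}{\mathbb C}\newcommand{\Rbb}{\mathbb R}\newcommand{\Zbb}{\mathbb Z}
\newcommand{\Tbb}{\mathbb T}\newcommand{\Ebb}{\mathbb E}\newcommand{\Pbb}{\mathbb P}
\newcommand{\Pc}{\mathcal P}\newcommand{\Kc}{\mathcal K}\newcommand{\Ic}{\mathcal I}
\newcommand{\Oc}{\mathcal O}
\newcommand{\ba}{\mathbf a}\newcommand{\bb}{\mathbf b}\newcommand{\be}{\mathbf e}
\newcommand{\bu}{\mathbf u}\newcommand{\bw}{\mathbf w}\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}\newcommand{\bH}{\mathbf H}\newcommand{\X}{\mathbf X}
\newcommand{\Y}{\mathbf Y}\newcommand{\Z}{\mathbf Z}\newcommand{\hR}{\hat{\mathbf R}_N}
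\newcommand{\bxi}{\boldsymbol\xi}\newcommand{\bz}{\boldsymbol\zeta}
\newcommand{\bSig}{\boldsymbol\Sigma}\newcommand{\bGam}{\boldsymbol\Gamma}
\DeclareMathOperator{\vol}{vol}

\title{On the smallest singular values of large rectangular\\
block-Toeplitz and block-circulant random matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The small eigenvalues of the sample covariance matrix of $L$ consecutive values of an
$M$--variate linear process are studied when $M$ is fixed and $L$ grows with the sample
size $N$ so that $ML/N\to c\in(0,1)$. They are the normalized squared singular values
of a rectangular block-Toeplitz or block-circulant matrix. It is proved that the
smallest one is $\exp(-(\Lambda+o(1))\sqrt{\log N})$ in probability, with an explicit
constant $\Lambda$ that depends neither on the law of the innovations nor on the
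spectral density. For $M=1$, $\Lambda^2=\frac43\log\frac{1+2c}{1-c}$ in the Toeplitz
case and $\Lambda^2=2\log\frac{1+c}{1-c}$ in the circulant case. This determines the
rate left open by Onatski and Kargin. The eigenvalues are also counted on all
intermediate scales. It follows that the limiting eigenvalue distribution has a
log-normal tail at $0$, which answers a question of Bose, Gangopadhyay and Sen on its
support.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{The problem and the results}

Let $(\by_t)_{t\in\Zbb}$ be a real or complex $M$--variate linear process with
nonsingular spectral density. Scalar i.i.d.\ Gaussian or Rademacher sequences are the
basic examples. We associate with it the $ML\times N$ matrix
\[
\Y=(\by_{j-l})_{0\le l<L,\,0\le j<N}\quad\text{(Toeplitz case)}
\]
or
\[
\Y=(\by_{(j-l)\bmod N})_{0\le l<L,\,0\le j<N}\quad\text{(circulant case)},
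\]
and we put $\hR=\frac1N\Y\Y^*$. Block-Hankel matrices belong to the first case, since
they are obtained by reversing the order of the block rows. We keep $M$ fixed and let
$ML/N\to c\in(0,1)$. Define
\begin{equation}\label{eq:kappa}
\kappa=\frac{M+2}{\log\frac{1+2c/M}{1-c}}\quad\text{(Toeplitz case)},\qquad
\kappa=\frac{M+1}{\log\frac{1+c/M}{1-c}}\quad\text{(circulant case)},
\end{equation}
and let $\Kc_N(h)$ be the number of eigenvalues of $\hR$ in $[0,e^{-2h}]$. Our main
result, Theorem \ref{th:main}, states that if $h=h_N\to+\infty$ and
$h_N=\Oc(\sqrt{\log N})$, then for each $\epsilon>0$,
\begin{equation}\label{eq:main}
\Pbb\Big[\,\big\lfloor Ne^{-(\kappa+\epsilon)h^2}\big\rfloor\le\Kc_N(h)\le
Ne^{-(\kappa-\epsilon)h^2}\,\Big]\longrightarrow1 .
\end{equation}
The two ends of the range of $h$ are of special interest. When $h$ is of order
$\sqrt{\log N}$, we obtain
\begin{equation}\label{eq:min}
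\frac{\log\lambda_{\min}(\hR)}{\sqrt{\log N}}\longrightarrow-\frac{2}{\sqrt\kappa}
\quad\text{in probability.}
\end{equation}
When $h$ grows slowly, we obtain the following. If the empirical eigenvalue distribution
of $\hR$ converges weakly in probability to a deterministic law with distribution
function $F$, then
\begin{equation}\label{eq:tail}
\lim_{x\downarrow0}\frac{\log F(x)}{(\log x)^2}=-\frac\kappa4 .
\end{equation}
In particular, $0$ belongs to the support of this law for every $c\in(0,1)$.

\subsection{Motivation}

If $\Y$ had i.i.d.\ standard entries, $\lambda_{\min}(\hR)$ would converge to
$(1-\sqrt c)^2$ by the theorem of Bai and Yin \cite{BY}. Relation \eqref{eq:min} is the
counterpart of that theorem for the matrices that arise from a single time series. The
matrix $\hR$ is the one to be inverted when an autoregression of order $L$ is fitted by
least squares, so that $\|\hR^{-1}\|$ enters the analysis of autoregressive spectral
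estimates and predictors \cite{Berk}. In system identification, $\lambda_{\min}(\hR)$
measures the persistency of excitation of the input $\by$. According to \eqref{eq:min},
these problems become ill-conditioned as soon as $L$ is proportional to $N$, but
$\|\hR^{-1}\|$ grows more slowly than any power of $N$.

\subsection{On the literature}

The top of the spectrum is understood to first order. Sen and Vir\'ag \cite{SV} found
the exact asymptotics of the norm of a symmetric random Toeplitz matrix, and Onatski
\cite{O} treated rectangular Toeplitz and circulant matrices. For square circulant
matrices, whose singular values are explicit, the limit law of the smallest one is given
in \cite{BM}. When $M$ grows faster than $N^{1/3+\epsilon}$, Loubaton \cite{L} proved for
Gaussian white noise that the whole spectrum of $\hR$ stays near the support of the
Marcenko-Pastur law.

For $M=1$ and i.i.d.\ entries, Bose, Gangopadhyay and Sen \cite{BGS} proved the existence
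of the limit $F$. Their simulations for $c=1/3$ suggested a gap at the origin, and they
asked whether the infimum of the support is positive.

The closest work is that of Onatski and Kargin \cite{OK}, devoted to $M=1$ and i.i.d.\
real Gaussian entries. They discovered that $\lambda_{\min}(\hR)\to0$, and proved that
$\lambda_{\min}(\hR)=o_{\Pbb}(\exp(-\beta\log^{1/3}N))$ for some $\beta>0$. For this,
they tested the matrix on vectors localized in disjoint frequency bands. In the other
direction, they obtained polynomial lower bounds $N^{-a}$, in the circulant case only.
They pointed out the gap between these bounds, reported simulations suggesting a
polynomial rate, and left the question of \cite{BGS} open. We know of no later
improvement. Relation \eqref{eq:min} closes the gap, including the constant, and shows
that the rate is not polynomial. Relation \eqref{eq:tail} answers the question of
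\cite{BGS} in the negative. The cases $c=1$ and $M\to+\infty$ are not addressed here.

\subsection{General approach}

We start from the idea that Loubaton and Rosuel \cite{LR} developed for linear spectral
statistics of estimated coherence matrices. The matrix formed by the Fourier transforms
of the sample at $B+1$ adjacent frequencies is written as a square root of the spectral
density times $\X+\bGam$, where $\X$ has i.i.d.\ Gaussian entries and $\bGam$ is small.
Probabilities are estimated on one such band, and then summed over a frequency grid.

In \cite{LR}, $B$ is a power of $N$ and all the bands behave in the typical way. Here we
take $B$ of order $h^{3/2}$, and the small eigenvalues are produced by the few atypical
bands. With this choice, $\bGam$ is negligible compared with $e^{-h}$, the band is wide
enough to carry a vector up to an error much smaller than $e^{-h}$, and factors
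$B^{\Oc(B)}$ are negligible compared with $e^{h^2}$. The proof has three parts.
\begin{itemize}
\item A localization lemma compares $\Kc_N(h)$ with the number of nearly singular bands.
This follows the pattern of Lifshitz tail proofs for random Schr\"odinger operators
\cite{K}. Frequency blocks were also used in \cite{SV}.
\item The stochastic representation, together with a local limit theorem, reduces the
probability that a band is nearly singular to a Lebesgue volume. This explains why
$\kappa$ is universal.
\item The volume is shown to be $e^{-(\kappa+o(1))h^2}$, which is the main difficulty. A
union bound over near-null vectors gives a wrong constant, because one such vector forces
the existence of a large family of others. Once this family is measured, the cost becomes
a weighted sum of squared reflection coefficients, and the Cauchy-Schwarz inequality
yields \eqref{eq:kappa}. A link between Szeg\H{o}'s formulas and large deviations appears
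in a different setting in \cite{GNR}.
\end{itemize}

\subsection{Assumptions and notations}

\begin{assumption}\label{as:e}
The vectors $(\be_t)_{t\in\Zbb}$ are i.i.d.\ and centered,
$\Ebb[\be_t\be_t^*]=\mathbf I_M$, and $\Ebb|\be_t|^{2+\eta}<+\infty$ for some
$\eta\in(0,1]$. Either $\be_t\in\Rbb^M$ (real case), or $\be_t\in\Cbb^M$ and
$\Ebb[\be_t\be_t^\top]=0$ (complex case).
\end{assumption}

\begin{assumption}\label{as:H}
$\by_t=\sum_{j\in\Zbb}\bH_j\be_{t-j}$, where the $M\times M$ matrices $\bH_j$ satisfy
$\sum_j(1+|j|)\|\bH_j\|<+\infty$, and $\bH(z)=\sum_j\bH_jz^j$ is invertible for $|z|=1$.
\end{assumption}

\begin{assumption}\label{as:regime}
$M$ is fixed, $ML/N\to c\in(0,1)$, $h=h_N\to+\infty$ and $h_N=\Oc(\sqrt{\log N})$.
\end{assumption}

\textbf{Notations.} To treat both cases at once, we set
\[
\begin{array}{llll}
T=N+L-1,& d=M+1,& \iota(\bx)=(\bx^\top,1)^\top&\text{in the Toeplitz case,}\\
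T=N,& d=M,& \iota(\bx)=\bx&\text{in the circulant case.}
\end{array}
\]
The map $\iota:\Cbb^M\to\Cbb^d$ acts on matrices column by column. The ratio $L/T$ has a
limit $\gamma_*\in(0,1/d)$, and $\kappa=\kappa_d(\gamma_*)$, where
\[
\kappa_d(\gamma)=(d+1)\Big/\log\frac{1+\gamma}{1-d\gamma}.
\]
The band size $n=B+1$ is the smallest odd integer larger than $h^{3/2}$. Thus
\begin{equation}\label{eq:scales}
h\sim n^{2/3},\qquad n\log n=o(h^2),\qquad h^2=o(n^{3/2}),\qquad n=o(\log N).
\end{equation}
We put $r=1-1/n$, and $n$ is always assumed large enough. The letter $C$ denotes positive
constants independent of $N$, $n$ and the frequency. We write $x\lesssim y$ if
$x\le n^{Cn}y$, and $x\approx y$ if $x\lesssim y\lesssim x$. By \eqref{eq:scales}, these
relations hide factors $e^{o(h^2)}$ only. ``With high probability'' means with
probability tending to $1$.

$\Tbb$ is the unit circle, $\int f$ is the mean of $f$ on $\Tbb$, and
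$\|f\|^2=\int|f|^2$, where $|\cdot|$ is the Euclidean norm. $\Pc_\ell^d$ is the space of
$\Cbb^d$--valued polynomials of degree at most $\ell$, and $\Pc_\ell=\Pc^1_\ell$.
Determinants and Lebesgue volumes on these spaces refer to the coefficients. In complex
dimension $\Oc(n)$, an ellipsoid $\{x^*Qx\le1\}$ has volume $\approx1/\det Q$, and a
dilation by a fixed power of $n$ does not affect this relation.

\subsection{Overview of the paper}

Section \ref{sec:tools} collects the deterministic tools. Section \ref{sec:rep} gives the
stochastic representation of the bands. The volume of the nearly singular bands is
computed in Section \ref{sec:vol}, and the main results are deduced in Section
\ref{sec:global}. Section \ref{sec:num} compares them with the simulations of \cite{OK}.
Two lemmas are proved in the Appendix.

\section{Technical tools}\label{sec:tools}

\subsection{Stable polynomials and Toeplitz determinants}

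Let $1\le\ell<n$. We call $\phi\in\Pc_\ell$ \emph{stable} if
$\phi(z)=\sqrt G\prod_{i=1}^\ell(1-\bar z_iz)$ with $G=G_\phi>0$ and $|z_i|<1$. Some
$z_i$ may vanish. We put
\[
\phi^\#(z)=\sqrt G\prod_{i=1}^\ell(z-z_i),\qquad
S=S_\phi=-\sum_{i,j=1}^\ell\log|1-z_i\bar z_j| .
\]
Then $|\phi^\#|=|\phi|$ on $\Tbb$, and
\begin{equation}\label{eq:prod}
\int\log|\phi|^2=\log G,\qquad\prod_i|\phi(z_i)|^2=G^\ell e^{-2S},\qquad
\prod_{\omega^n=1}|\phi(\omega)|^2=G^n\prod_i|1-z_i^n|^2 .
\end{equation}
The determinant of a Sylvester map is a resultant. Hence, for each integer $p\ge0$,
\begin{equation}\label{eq:res}
\Big|\det\big[(x,y)\in\Pc_{\ell-1}\times\Pc_{\ell+p-1}\mapsto
z^p\phi^\#x-\phi y\in\Pc_{2\ell+p-1}\big]\Big|=G^{\ell+p/2}e^{-S}.
\end{equation}

For a continuous $f>0$ on $\Tbb$, let $D_k(f)$ be the determinant of the form
$x\mapsto\int|x|^2f$ on $\Pc_{k-1}$. We use the following classical facts \cite{GS,S}.
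First,
\begin{equation}\label{eq:szego}
D_k(f)\ge\exp\Big(k\int\log f\Big),\qquad
D_k(|\phi|^{-2})=G^{-k}e^{S}\quad\text{for }k\ge\ell .
\end{equation}
Second, the reflection (or Verblunsky) coefficients $\alpha_1,\ldots,\alpha_\ell$ of the
weight $|\phi|^{-2}$ satisfy, with $\rho_j=-\log(1-|\alpha_j|^2)$,
\begin{equation}\label{eq:verb}
\log G+\log\int|\phi|^{-2}=\sum_j\rho_j,\qquad S=\sum_jj\rho_j,\qquad
\sup_\Tbb|\phi|\le\sqrt G\prod_j(1+|\alpha_j|).
\end{equation}
Third, by the Fej\'er-Riesz theorem, each $\ba\in\Pc^d_\ell$ has a stable \emph{spectral
factor} $\phi\in\Pc_\ell$ such that $|\phi|^2=1+|\ba|^2$ on $\Tbb$.

With $z_{\ell+1}=0$, the Takenaka-Malmquist functions
$\frac{\sqrt{1-|z_j|^2}}{1-\bar z_jz}\prod_{i<j}\frac{z-z_i}{1-\bar z_iz}$,
$1\le j\le\ell+1$, form an orthonormal basis of $\{v/\phi:v\in\Pc_\ell\}$. If
$|z_i|\le r$ for all $i$, they are bounded by $\sqrt{2n}$ on $\Tbb$, and therefore
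\begin{equation}\label{eq:sup}
\sup_\Tbb|v/\phi|\le2n\,\|v/\phi\|\qquad(v\in\Pc^d_\ell).
\end{equation}
Finally, since $\mathrm{Re}\frac1{1-x}\ge\frac12$ on the unit disc,
\begin{equation}\label{eq:elem}
|1-\rho x|\ge\tfrac{1+\rho}2|1-x|\qquad(|x|\le1,\ 0\le\rho\le1).
\end{equation}

\subsection{Equilibrium measure of an arc}

For $0<\alpha<1$, let $E_\alpha=\{e^{i\vartheta}:|\sin(\vartheta/2)|\ge\alpha\}$. The
equilibrium measure $\nu_\alpha$ of this arc is the probability measure on $E_\alpha$
whose density with respect to $d\vartheta/2\pi$ is $x/\sqrt{x^2-\alpha^2}$, where
$x=|\sin(\vartheta/2)|$. Its potential $U_\alpha(z)=\int\log|z-w|\,d\nu_\alpha(w)$
satisfies (see \cite{R,S})
\begin{equation}\label{eq:arc}
U_\alpha\ge\tfrac12\log(1-\alpha^2)\ \text{ on }\Tbb,\quad
\text{with equality on }E_\alpha,\qquad U_\alpha(1)=\log(1+\alpha).
\end{equation}

\subsection{Frequency localization}\label{sub:loc}

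Let $\Z=(\bz_k)_{k\in\Zbb}$ be a $\Cbb^d$--valued sequence with a period $P\ge n$, and let
$\omega_k=e^{2i\pi k/P}$. For $\ell<P$ and $\ba\in\Pc_\ell^d$, we have
$\|\ba\|^2=\frac1P\sum_{k=0}^{P-1}|\ba(\omega_k)|^2$, and we define
\[
q_\Z(\ba)=\frac1P\sum_{k=0}^{P-1}|\bz_k^\top\ba(\omega_k)|^2 .
\]
Let $\Kc_\ell(\Z,\tau)$ be the largest dimension of a subspace of $\Pc^d_\ell$ on which
$q_\Z(\ba)\le\tau^2\|\ba\|^2$.

The \emph{band} centered at $j$ is the $d\times n$ matrix $\Z_j=(\bz_{j+b})_{|b|\le B/2}$.
For $0<\gamma<1$, a sequence $\bu\in\ell^2(\Zbb,\Cbb^d)$ has \emph{spectrum in
$[0,\gamma]$} if $\bu(b)=\int_0^\gamma\mathbf f(\nu)e^{2i\pi b\nu}d\nu$ for some square
integrable $\mathbf f$. We measure the near singularity of a band by
\begin{equation}\label{eq:rho}
\varrho_\gamma(\Z_j)^2=\inf_\bu\Big\{\sum_{|b|\le B/2}|\bz_{j+b}^\top\bu(b)|^2+
\sum_{|b|>B/2}b^2|\bu(b)|^2\Big\},
\end{equation}
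where $\bu$ has unit norm and spectrum in $[0,\gamma]$. This quantity depends on the band
only, and not on $P$. It is $1$--Lipschitz with respect to the largest column norm. For an
invertible $d\times d$ matrix $\mathbf A$, the substitution
$\bu\mapsto(\mathbf A^\top)^{-1}\bu$ gives
\begin{equation}\label{eq:inv}
\varrho_\gamma(\mathbf A\Z_j)\le\|\mathbf A\|\max(1,\|\mathbf A^{-1}\|)\,
\varrho_\gamma(\Z_j).
\end{equation}

\begin{lemma}\label{le:loc}
Let $0<\delta<\gamma<1$, $n\ge n_0(\delta)$ and $e^{-n^{3/4}}\le\tau\le1/4$.
\begin{enumerate}
\item[(a)] If $\ell\le(\gamma-\delta)P$, then
$\Kc_\ell(\Z,\tau/2)\le2d\;\#\{j\bmod P:\varrho_\gamma(\Z_j)<\tau\}$.
\item[(b)] Assume that $\ell\ge\lfloor\gamma P\rfloor$ and $\max_k|\bz_k|\le K$. If $J$
bands with pairwise disjoint index sets modulo $P$ satisfy $\varrho_\gamma(\Z_j)<\tau$,
then $\Kc_\ell(\Z,2(1+K)\tau)\ge J$.
\end{enumerate}
\end{lemma}

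The proof is given in Appendix \ref{app:loc}.

\section{Stochastic representation of the frequency bands}\label{sec:rep}

In this section $\omega_k=e^{2i\pi k/T}$ and frequencies are taken modulo $T$. Let
$(\mathbf g_t)$ be an independent standard Gaussian white noise, real or complex like
$(\be_t)$, and let $s=T^{-1/10}$. Define
\[
\bxi_k=\frac1{\sqrt T}\sum_{t=0}^{T-1}\by_t\,\omega_k^t,\qquad
\bx_k=\frac1{\sqrt T}\sum_{t=0}^{T-1}(\be_t+s\mathbf g_t)\,\omega_k^t,
\]
and the bands $\bSig_j=(\bxi_{j+b})_{|b|\le B/2}$ and $\X_j=(\bx_{j+b})_{|b|\le B/2}$. The
small Gaussian term is a smoothing device already used for periodograms in \cite{DM}.

Given a set $\mathcal F$ of frequencies, we identify $(\bx_k)_{k\in\mathcal F}$ with the
vector of its \emph{free coordinates}. These are the real and imaginary parts of the
entries, where in the real case we discard those determined by the relations
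$\bx_{-k}=\bar\bx_k$. The free coordinates are uncorrelated, with variance $(1+s^2)/2$ or
$1+s^2$. We denote by $\varphi_{\mathcal F}$ the centered Gaussian density with this
covariance. The next result adapts the representation of \cite{LR} to short bands and to
non-Gaussian innovations.

\begin{proposition}\label{pr:rep}
Under Assumptions \ref{as:e}--\ref{as:regime}, the following properties hold.
\begin{enumerate}
\item[(i)] With high probability, $\bSig_j=\bH(\omega_j)(\X_j+\bGam_j)$ for all $j$, where
each column of $\bGam_j$ has norm at most $T^{-1/11}$.
\item[(ii)] With high probability, $\#\{k:|\bx_k|>n\}\le Te^{-n^{3/2}}$.
\item[(iii)] For each set $\mathcal F$ of at most $2n$ frequencies,
$(\bx_k)_{k\in\mathcal F}$ has a density $f_{\mathcal F}$, and
$\sup|f_{\mathcal F}-\varphi_{\mathcal F}|\le T^{-\eta/6}$. In particular
$f_{\mathcal F}\le2$.
\end{enumerate}
\end{proposition}

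\begin{proof}
\textbf{Step 1: proof of (i).} Let $\hat\be_k$ and $\hat{\mathbf g}_k$ be the normalized
Fourier transforms of $\be$ and $\mathbf g$. Shifting the summation range of
$\be_{t-j}$ changes at most $2|j|$ terms. Hence
\[
\Ebb\max_k|\bxi_k-\bH(\omega_k)\hat\be_k|\le\frac{C}{\sqrt T}\sum_j|j|\,\|\bH_j\| .
\]
With high probability, this maximum is at most $T^{-1/3}$,
$\max_k|\hat{\mathbf g}_k|\le\log T$, and $\max_k|\bx_k|\le T^{2/3}$ by Parseval's
identity. Since $\bH$ is Lipschitz on $\Tbb$, we then have, for $|b|\le B/2$,
\[
|\bxi_{j+b}-\bH(\omega_j)\bx_{j+b}|\le T^{-1/3}+Cs\log T+CnT^{-1/3}.
\]
As $\bH^{-1}$ is bounded on $\Tbb$, (i) follows.

\textbf{Step 2: proof of (ii).} Choose $\frac1{2+\eta}<\theta<\frac12$. With high
probability, $|\be_t+s\mathbf g_t|\le T^\theta$ for $0\le t<T$, so we may truncate these
vectors at the level $T^\theta$. The mean of $\bx_k$ then becomes
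$\Oc(T^{1/2-\theta(1+\eta)})=o(1)$. As $nT^{\theta-1/2}\to0$, Bernstein's inequality gives
$\Pbb[|\bx_k|>n]\le Ce^{-n^2/C}$ for the truncated sums. Markov's inequality yields (ii).

\textbf{Step 3: proof of (iii).} Let $w$ be a dual variable of the free coordinates. Its
scalar product with $(\hat\be_k)_{k\in\mathcal F}$ is $\sum_t\langle w_t,\be_t\rangle$,
with $|w_t|\le C|w|\sqrt{n/T}$, and has variance $v(w)\in[|w|^2/2,|w|^2]$. For small
$w_t$, Assumption \ref{as:e} gives
\[
\log\Ebb e^{i\langle w_t,\be_t\rangle}
=-\tfrac12\mathrm{Var}\langle w_t,\be_t\rangle\,(1+\Oc(|w_t|^\eta)).
\]
For $|w|\le T^{1/4}$, the characteristic function of $(\bx_k)_{k\in\mathcal F}$ is thus
$\exp(-\frac12v(w)(1+s^2+\Oc(T^{-\eta/5})))$. For all $w$, its modulus is at most
$e^{-s^2|w|^2/4}$. Fourier inversion in dimension $\Oc(n)$ leads to
\[
\sup|f_{\mathcal F}-\varphi_{\mathcal F}|\le C^nT^{-\eta/5}+(C/s)^{Cn}e^{-s^2\sqrt T/8}.
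\]
This is smaller than $T^{-\eta/6}$ because $n=o(\log T)$.
\end{proof}

Combining (i) with \eqref{eq:inv} and the Lipschitz property of $\varrho_\gamma$, we see
that with high probability, for all $j$,
\begin{equation}\label{eq:compare}
\varrho_\gamma(\iota\X_j)\le C\varrho_\gamma(\iota\bSig_j)+T^{-1/11},\qquad
\varrho_\gamma(\iota\bSig_j)\le C\varrho_\gamma(\iota\X_j)+CT^{-1/11}.
\end{equation}
The additive errors are harmless, since $e^{-h}=T^{-o(1)}$.

\section{Volume of the nearly singular bands}\label{sec:vol}

This section is deterministic. We let $n\to+\infty$, and $h$ denotes any sequence such
that $h\sim n^{2/3}$. In particular, $e^{-h}$ may be multiplied by a power of $n$ in the
statements below.

\begin{theorem}\label{th:vol}
Let $\gamma\in(0,1/d)$ and $1\le K\le n$. Then
\[
\log\vol\big\{\X\in\Cbb^{M\times n}:\max_b|\bx_b|\le K,\
\varrho_\gamma(\iota\X)<e^{-h}\big\}=-(\kappa_d(\gamma)+o(1))\,h^2 .
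\]
\end{theorem}

We first pass to a model of period $P=n$, so that $\omega_k=e^{2i\pi k/n}$ in this
section. Let $V_d$ be the volume of the set of $\Z\in(\Cbb^d)^n$ such that
$\max_k|\bz_k|\le1$ and $\Kc_\ell(\Z,e^{-h})\ge1$. For $d\ge2$, let $V'_d$ be the volume
of the set of $(\bx_k)\in(\Cbb^{d-1})^n$ such that $\max_k|\bx_k|\le1$ and
$\Kc_\ell(\Z,e^{-h})\ge1$, where $\bz_k=(\bx_k^\top,1)^\top$.

\begin{proposition}\label{pr:vol}
If $\ell/n\to\gamma\in(0,1/d)$, then $\log V_d=-(\kappa_d(\gamma)+o(1))h^2$. For $d\ge2$,
the same holds for $V_d'$.
\end{proposition}

This implies Theorem \ref{th:vol}. Indeed, by \eqref{eq:inv} and a dilation, we may take
$K=1$. The upper bound follows from Lemma \ref{le:loc}(b) with
$\ell=\lfloor\gamma n\rfloor$. For the lower bound, take
$\ell=\lfloor(\gamma-\delta)n\rfloor$. If $\Kc_\ell(\iota\X,e^{-h}/2)\ge1$, then by Lemma
\ref{le:loc}(a) one of the $n$ cyclic shifts of $\X$ belongs to the set of the theorem.
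Shifts preserve the volume, and it remains to let $\delta\to0$.

The map $(\bx,t)\mapsto t(\bx^\top,1)^\top$ is injective on
$\{|\bx|\le1,\ \frac14\le|t|\le\frac12\}$. Its values lie in the unit ball, its Jacobian
is bounded from below, and it decreases $q_\Z$. Therefore $V'_d\lesssim V_d$. To prove
Proposition \ref{pr:vol}, it is thus enough to bound $V_d$ from above for $d\ge1$, and to
bound $V_1$ and $V'_d$ from below. We do so in four steps. Put $A=n-d\ell$, and define the
\emph{cost} of a stable polynomial by
\[
\Ic(\phi)=A\log G_\phi+(d+1)S_\phi .
\]

\subsection{Step 1: An extremal inequality}

\begin{lemma}\label{le:ext}
Assume only that $\ell/n\to\gamma\in(0,1/d)$, $h\to+\infty$ and $h=o(n)$. Uniformly over
the stable $\phi\in\Pc_\ell$ such that $\inf_\Tbb|\phi|\ge1$ and
$\sup_\Tbb|\phi|\ge e^h/2$,
\[
(\kappa_d(\gamma)-o(1))\,h^2\le\Ic(\phi)\le2n\log G_\phi .
\]
\end{lemma}

\begin{proof}
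As $\int|\phi|^{-2}\le1$, \eqref{eq:verb} gives $\log G\ge\sum_j\rho_j$ and
$0\le S\le\ell\log G$. This proves the second inequality, and shows that
$\Ic(\phi)\ge\sum_j(A+(d+1)j)|\alpha_j|^2$. Moreover,
\[
\sum_{j=1}^\ell\frac1{A+(d+1)j}\le\frac1{d+1}\log\frac{n+\ell}{n-d\ell}
=\frac{1+o(1)}{\kappa_d(\gamma)} .
\]
The last relation in \eqref{eq:verb} and the Cauchy-Schwarz inequality now give
\[
h-\log2\le\frac12\log G+\sum_j|\alpha_j|\le\frac{\Ic(\phi)}{2A}
+\Big(\frac{(1+o(1))\,\Ic(\phi)}{\kappa_d(\gamma)}\Big)^{1/2}.
\]
If $\Ic(\phi)\le\kappa_d(\gamma)h^2$, then $\Ic(\phi)/A=o(h)$, and the first inequality
follows.
\end{proof}

If $\phi$ is the spectral factor of $\ba$, we put $\psi(z)=\phi(rz)$. This polynomial is
stable, with parameters $rz_i$ and the same $G$. By the minimum principle and
\eqref{eq:elem},
\begin{equation}\label{eq:psi}
|\psi|\ge1\quad\text{and}\quad|\phi|\le2|\psi|\quad\text{on the closed unit disc.}
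\end{equation}

\subsection{Step 2: Multiplicity of the near-null vectors}

\begin{lemma}\label{le:mult}
For $\ba\in\Pc^d_\ell$, let $\mathcal G(\ba)$ be the set of $\bb\in\Pc^d_\ell$ that can be
written at each point of $\Tbb$ as $\bb=g\ba+\bw$, with $g\in\Cbb$, $|g|\le\frac14$ and
$|\bw|\le\frac14$. Then $\vol\mathcal G(\ba)\gtrsim e^{S_\psi}$, uniformly in $\ba$.
\end{lemma}

\begin{proof}
Let $\Pi$ be the orthogonal projection of $L^2(\Tbb)$ on the Fourier modes $z^k$,
$k\ge\ell$. For $x\in\Pc_{\ell-1}$, put
\[
g=x/\psi,\qquad Ux=\Pi(\psi^\#g),\qquad Wx=(I-\Pi)(g\ba)\in\Pc^d_{\ell-1}.
\]
Let $f$ be a scalar or vector polynomial of degree at most $\ell$. Then $y=(I-\Pi)(fg)$ is
a polynomial of degree less than $\ell$, and
\begin{equation}\label{eq:div}
\Pi(fg)=z^\ell v/\psi,\qquad\text{where } z^\ell v=fx-\psi y\ \text{ and }\ \deg v<\ell .
\end{equation}
The function $f/\psi^\#$ is holomorphic outside the disc, including at infinity, so that
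it has no positive Fourier mode. Consequently $\Pi(fg)=\Pi\big((f/\psi^\#)\,Ux\big)$. We
apply this to $f=z^\ell$ and to $f=\ba$. By \eqref{eq:psi}, we get
\begin{equation}\label{eq:delay}
\|g\|\le2\|Ux\|,\qquad\|\Pi(g\ba)\|\le2\|Ux\| .
\end{equation}
(This is a form of the classical energy delay property of maximum phase filters.)

We next compute $\det U^*U$. Take $f=\psi^\#$ in \eqref{eq:div}. The map $x\mapsto v$ is a
Schur complement in the Sylvester map \eqref{eq:res} of $\psi$, with $p=0$. The
complementary block sends $y$ to the first $\ell$ coefficients of $-\psi y$, and its
determinant has modulus $G^{\ell/2}$. So the determinant of $x\mapsto v$ has modulus
$G^{\ell/2}e^{-S_\psi}$. As $\|Ux\|=\|v/\psi\|$, \eqref{eq:szego} yields
\[
\det U^*U=G^\ell e^{-2S_\psi}D_\ell(|\psi|^{-2})=e^{-S_\psi}.
\]
On the other hand, \eqref{eq:delay} shows that
\[
\int|x|^2|\phi/\psi|^2=\|g\|^2+\|g\ba\|^2\le8(\|Ux\|^2+\|Wx\|^2).
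\]
Since $\int\log|\phi/\psi|^2=0$, \eqref{eq:szego} gives $\det(U^*U+W^*W)\ge8^{-\ell}$.

Consider the ellipsoid formed by the polynomials $Wx+\mathbf c$, where
$\mathbf c\in\Pc^d_\ell$ and $\|Ux\|^2+\|\mathbf c\|^2\le(20n)^{-2}$. Its volume is
\[
\approx\det\big(I+W(U^*U)^{-1}W^*\big)=\frac{\det(U^*U+W^*W)}{\det U^*U}
\gtrsim e^{S_\psi}.
\]
Its elements are of the form $g\ba+\bw$ with $\bw=\mathbf c-\Pi(g\ba)$. By \eqref{eq:sup},
\eqref{eq:div} and \eqref{eq:delay}, we have $|g|\le\frac15$ and
$|\bw|\le(\sqrt n+4n)/(20n)\le\frac14$ on $\Tbb$. The ellipsoid is thus contained in
$\mathcal G(\ba)$.
\end{proof}

\subsection{Step 3: The upper bound}

Let $\Z$ belong to the set defining $V_d$. There exists $\ba\in\Pc_\ell^d$ such that
$\|\ba\|=e^h$ and $|\bz_k^\top\ba(\omega_k)|\le\sqrt n$ for all $k$. Its spectral factor
$\phi$ satisfies $\|\phi\|^2=1+e^{2h}$, so that $1\le G\le1+e^{2h}$. By \eqref{eq:psi} and
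Lemma \ref{le:ext},
\begin{equation}\label{eq:cost}
\Ic(\psi)\ge(\kappa_d(\gamma)-o(1))\,h^2 .
\end{equation}

\textbf{The case $d=1$.} Here $|\zeta_k|^2|\phi(\omega_k)|^2\le1+n$. The vector
$(\lfloor\log|\phi(\omega_k)|\rfloor)_k$ takes at most $n^n$ values. By \eqref{eq:prod},
the sequences $\Z$ associated with one value occupy a volume
$\lesssim G^{-n}\prod_i|1-z_i^n|^{-2}$, where $\phi$ is any spectral factor with this
value. We claim that
\[
|1-z_i^n|\ge1-|z_i|\ge\big(Cn\,|\psi(rz_i)|\big)^{-1}.
\]
If $1-|z_i|\ge1/n$, this follows from $|\psi|\ge1$. Otherwise, write
$r^2z_i=\rho\hat z$ with $\hat z\in\Tbb$ and $1-3/n\le\rho\le1-1/n$. We apply
\eqref{eq:elem} to the factors of $\phi$ other than the $i$th, and obtain
\[
|\psi(rz_i)|=|\phi(\rho\hat z)|\ge\Big(\frac{1+\rho}2\Big)^\ell\,
\frac{1-\rho|z_i|}{1-|z_i|}\,|\phi(\hat z)|\ge\frac1{Cn(1-|z_i|)} .
\]
This proves the claim. By \eqref{eq:prod}, the above volume is
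$\lesssim G^{-n}G^\ell e^{-2S_\psi}=e^{-\Ic(\psi)}$, and \eqref{eq:cost} concludes.

\textbf{The case $d\ge2$.} The polynomial $\phi^\#$ vanishes at $z_i$, has modulus at
least $1$ on $\Tbb$, and its derivative is bounded by $n^2\|\phi\|$ on the disc. Hence
$1-|z_i|\ge e^{-n}$. For $0\le j\le2n$, we cut the annulus $2^{-j-1}<1-|z|\le2^{-j}$ into
cells of diameter at most $2^{-j}/(4n)$ and area at least $4^{-j}/(Cn^2)$. On a cell,
$|1-z^n|$ varies by a factor at most $2$. The mean of $|1-z^n|^{-2}$ on the circle
$|z|=\rho$ is $(1-\rho^{2n})^{-1}\le(1-\rho)^{-1}$, so that its integral on each annulus
is bounded. Therefore
\begin{equation}\label{eq:cells}
\sum_{\text{cells}}\ \sup_{z\in\text{cell}}\frac{(1-|z|)^2}{|1-z^n|^2}\le Cn^3 .
\end{equation}
We sort the spectral factors into classes, according to $\lfloor\log G\rfloor$ and to the
cells containing $z_1,\ldots,z_\ell$. Within a class, $|\phi|$ varies by a bounded factor
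at each point of $\Tbb$, and $S_\psi$ varies by $\Oc(n)$.

Fix a class and a representative $\phi$. For a large constant $C_0$, let $\mathcal W$ be
the set of pairs $(\Z,\ba')\in(\Cbb^d)^n\times\Pc^d_\ell$ such that, for all $k$,
\[
|\bz_k|\le1,\qquad|\bz_k^\top\ba'(\omega_k)|\le2\sqrt n,\qquad
C_0^{-1}|\phi|^2\le1+|\ba'|^2\le C_0|\phi|^2\ \text{ on }\Tbb .
\]
The polynomial $\ba'$ lies in the ellipsoid $\|\ba'/\phi\|^2\le C_0$. Given $\ba'$, each
$\bz_k$ lies in a set of volume at most $Cn|\phi(\omega_k)|^{-2}$. By \eqref{eq:prod},
\eqref{eq:szego} and $G\approx1$,
\[
\vol\mathcal W\lesssim(G^\ell e^{-S_\phi})^d\,G^{-n}\prod_i|1-z_i^n|^{-2}.
\]
Now let $\Z$ be associated with a vector $\ba$ whose spectral factor is in the class. Then
$(\Z,\ba+\bb)\in\mathcal W$ for all $\bb\in\mathcal G(\ba)$. By Lemma \ref{le:mult} and
Fubini's theorem, these sequences $\Z$ occupy a volume
$\lesssim e^{-S_\psi}\vol\mathcal W$.

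We apply \eqref{eq:elem} with $\rho=r^2$ to the terms $i\ne j$ of $S_\phi$, and use
$1-r^2|z_i|^2\ge1/n$ for the diagonal terms. This gives
$e^{-S_\phi}\lesssim e^{-S_\psi}\prod_i(1-|z_i|)$. As $d\ge2$, the contribution of the
class to $V_d$ is
\[
\lesssim e^{-\Ic(\psi)}\prod_{i=1}^\ell\frac{(1-|z_i|)^2}{|1-z_i^n|^2}.
\]
By \eqref{eq:cells}, the sum of the products over all classes is at most
$Ch(Cn^3)^\ell\lesssim1$. The upper bound on $V_d$ follows from \eqref{eq:cost}.

\subsection{Step 4: The lower bound}

\subsubsection{Construction of an optimal polynomial}

Guided by the equality case in Lemma \ref{le:ext}, we put $\alpha(s)=t/(A+(d+1)s)$ for
$0\le s\le\ell$. We choose $t$ so that $\int_0^\ell\alpha(s)ds=h'$, where $h'=h+\sqrt h$.
Then $t\sim\kappa_d(\gamma)h$ and $\sup\alpha\to0$. Define
\[
\mu=\int_0^\ell\nu_{\alpha(s)}\,ds,\qquad U_\mu=\int_0^\ell U_{\alpha(s)}\,ds,\qquad
\log G=-\int_0^\ell\log(1-\alpha(s)^2)\,ds,
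\]
and $S_0=-\int U_\mu\,d\mu$. If $s'<s$, then $\nu_{\alpha(s')}$ is carried by
$E_{\alpha(s)}$. By \eqref{eq:arc} and the symmetry of the logarithmic kernel, we get
$S_0=-\int_0^\ell s\log(1-\alpha(s)^2)ds$. Hence
\begin{equation}\label{eq:opt}
A\log G+(d+1)S_0=(1+o(1))\,th'=(\kappa_d(\gamma)+o(1))\,h^2 .
\end{equation}
Relation \eqref{eq:arc} also shows that $U_\mu+\frac12\log G$ is nonnegative on $\Tbb$,
and is at least $h'$ at $z=1$.

We need a bound on the density of $\mu$. With $v=A+(d+1)s$ and
$v_0=t/|\sin(\vartheta/2)|$, this density at $e^{i\vartheta}$ is
\[
\frac1{d+1}\int_A^{A+(d+1)\ell}\frac{v\,\mathbf 1_{v>v_0}}{\sqrt{v^2-v_0^2}}\,dv
\le\frac{\sqrt{(A+(d+1)\ell)^2-A^2}}{d+1}\le\ell+\frac A2 .
\]
Let $\mu'=\mu+(d-1)(\ell+1)\frac{d\vartheta}{2\pi}$. The measures $\mu$ and $\mu'$ have
densities at most $n$, and masses $\ell$ and $d(\ell+1)-1$.

Let $R$ be the set of the $\omega_k$, $1\le k\le n$, such that the integer part of the
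distribution function of $\mu$ increases between $\omega_{k-1}$ and $\omega_k$. Define $I$
from $\mu'$ in the same way. By the density bound, $|R|=\ell$, $|I|=d(\ell+1)-1$, and the
counting functions of $R$ and $I$ are within $2$ of the distribution functions of $\mu$
and $\mu'$. Let $Q_R$ and $Q_I$ be the monic polynomials with these sets of zeros.

Take $z\in\Tbb$ and $\rho\in\{r,r^2\}$. The function $w\mapsto\log|\rho z-w|$ has mean
zero and total variation $\Oc(\log n)$ on $\Tbb$. Its difference with $\log|z-w|$ has mean
zero, and is at least $-C/n$ by \eqref{eq:elem}. The $L^1$ norm of this difference is
thus $\Oc(1/n)$. It follows that, for $E\in\{R,I\}$,
\begin{equation}\label{eq:pot}
\int\log|\rho z-w|\,d\mu(w)=U_\mu(z)+\Oc(1),\qquad
\log|Q_E(\rho z)|=U_\mu(z)+\Oc(\log n).
\end{equation}
Since $|rz-w|=|rw-z|$ on $\Tbb^2$, these two relations give
\begin{equation}\label{eq:energy}
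\sum_{z\in E}U_\mu(z)=\int\log|Q_E(rw)|\,d\mu(w)+\Oc(n)=-S_0+\Oc(n\log n).
\end{equation}

We now define $\phi(z)=\sqrt G\prod_{w\in R}(1-r\bar wz)$, so that
$|\phi(z)|=\sqrt G\,|Q_R(rz)|$. From \eqref{eq:prod}, \eqref{eq:pot} and
\eqref{eq:energy}, we deduce that
\begin{equation}\label{eq:phi1}
\inf_\Tbb|\phi|\ge n^{-C},\qquad|\phi(1)|\ge n^{-C}e^{h'},\qquad e^{S_\phi}\approx e^{S_0},
\end{equation}
\begin{equation}\label{eq:phi2}
\prod_{k=1}^n|\phi(\omega_k)|^2\approx G^n,\qquad
\prod_{z\in E}|\phi(z)|^2\approx G^{|E|}e^{-2S_0}\quad(E=R,I).
\end{equation}
Moreover, $|rz-w|\le|z-w|\big(1+\frac1{n|z-w|}\big)$, and the sum of $\frac1{n|z-w|}$ over
the roots of unity $w\ne z$ is $\Oc(\log n)$ for $z\in I$. The Vandermonde determinant of
$I$ therefore satisfies
\begin{equation}\label{eq:vdm}
|\Delta(I)|^2\gtrsim\prod_{z\in I}|Q_I(rz)|\approx e^{-S_0}.
\end{equation}

\subsubsection{Evaluation of $V_1$}

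Let $a=\sqrt G\,Q_R$. It vanishes on $R$, $|a|\le2|\phi|$ on $\Tbb$, and
$\sqrt n\|a\|\ge|a(r)|=|\phi(1)|$. Choose $|\zeta_k|\le1$ if $\omega_k\in R$, and
$|\zeta_k|\le\min(1,\inf_\Tbb|\phi|)/|\phi(\omega_k)|$ otherwise. Then
$q_\Z(a)\le4\le e^{-2h}\|a\|^2$ by \eqref{eq:phi1}. By \eqref{eq:phi2}, these sequences
occupy a volume $\approx G^{-(n-\ell)}e^{-2S_0}$. Together with \eqref{eq:opt}, this is
the required lower bound.

\subsubsection{Evaluation of $V'_d$ for $d\ge2$}

We parametrize a set of nearly singular sequences by their near-null vectors. Put
\[
\ba^0=(\phi,0,\ldots,0,\phi^\#)^\top,\qquad
\bz^0(z)=\big(-\phi^\#/\phi,\ z^{-(\ell+1)},\ldots,z^{-(d-2)(\ell+1)},\ 1\big)^\top,
\]
so that $(\bz^0)^\top\ba^0=0$. Let $\Omega$ be the open convex set of the following
parameters:
\begin{itemize}
\item $\bb=(b_1,\ldots,b_d)^\top\in\Pc^d_\ell$ with $b_1(0)=0$ and
$\|\bb/\phi\|<1/(4n)$;
\item $\boldsymbol\delta_k\in\Cbb^{d-2}$ with $|\boldsymbol\delta_k|<1$, for
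$1\le k\le n$;
\item $\theta_k\in\Cbb$ with $|\theta_k|<\min(1,\inf_\Tbb|\phi|)$, for $\omega_k\notin I$.
\end{itemize}
We set $\theta_k=0$ for $\omega_k\in I$. The complex dimension of $\Omega$ is $(d-1)n$,
and by \eqref{eq:szego} and \eqref{eq:phi1},
\begin{equation}\label{eq:Omega}
\vol\Omega\gtrsim(G^\ell e^{-S_0})^d .
\end{equation}
To these parameters we attach $\bz_k=(\bx_k^\top,1)^\top$ as follows. The coordinates
$2,\ldots,d-1$ are those of $\bz^0(\omega_k)$ plus $\boldsymbol\delta_k$. The first
coordinate is determined by
\begin{equation}\label{eq:incid}
\bz_k^\top(\ba^0+\bb)(\omega_k)=\theta_k .
\end{equation}
By \eqref{eq:sup}, $|\bb|\le|\phi|/2$ on $\Tbb$. The resulting map
$\Phi:\Omega\to(\Cbb^{d-1})^n$ is thus holomorphic, with $|\bx_k|\le C$. Furthermore,
$q_\Z(\ba^0+\bb)\le1$ and $\|\ba^0+\bb\|\ge|\phi(1)|/(2\sqrt n)\ge n^{-C}e^{h'}$. Dividing
the $\bx_k$ by a constant, and multiplying the first $d-1$ components of $\ba^0+\bb$ by
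the same constant, we obtain $V'_d\gtrsim\vol\Phi(\Omega)$.

Given $(\bx_k)$, the $\boldsymbol\delta_k$ are known, and \eqref{eq:incid} is an affine
system in $(\bb,\theta)$. The fibres of $\Phi$ are therefore convex, and $\Phi$ is
injective on the set where $\det\Phi'\neq0$. As $\Omega$ is invariant under multiplication
by complex numbers of modulus at most $1$, the submean inequality gives
\begin{equation}\label{eq:area}
\vol\Phi(\Omega)\ge\int_\Omega|\det\Phi'|^2\ge|\det\Phi'(0)|^2\vol\Omega .
\end{equation}
Differentiating \eqref{eq:incid} at the origin, we find that
\[
|\det\Phi'(0)|=\prod_{k=1}^n|\phi(\omega_k)|^{-1}\;
\Big|\det\big[\bb\mapsto\big(\bz^0(z)^\top\bb(z)\big)_{z\in I}\big]\Big| .
\]
Let $p=(d-2)(\ell+1)+1$, so that $|I|=2\ell+p$. Then
$z^{p-1}\phi\,(\bz^0)^\top\bb=\phi y-z^p\phi^\#x$, where
\[
x=b_1/z,\qquad y=z^{p-1}\Big(b_d+\sum_{m=2}^{d-1}z^{-(m-1)(\ell+1)}b_m\Big).
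\]
The map $\bb\mapsto(x,y)\in\Pc_{\ell-1}\times\Pc_{\ell+p-1}$ only reorders the
coefficients. It is followed by the Sylvester map \eqref{eq:res}, by evaluation on $I$,
and by division by $z^{p-1}\phi$. Using \eqref{eq:phi1}--\eqref{eq:vdm}, we obtain
\[
|\det\Phi'(0)|^2=\frac{G^{|I|}e^{-2S_\phi}\,|\Delta(I)|^2}
{\prod_k|\phi(\omega_k)|^2\prod_{z\in I}|\phi(z)|^2}\gtrsim G^{-n}e^{-S_0}.
\]
With \eqref{eq:Omega} and \eqref{eq:area}, this yields $V'_d\gtrsim G^{-A}e^{-(d+1)S_0}$.
In view of \eqref{eq:opt}, Proposition \ref{pr:vol} and Theorem \ref{th:vol} are proved.
\qed

\section{From one band to the whole frequency range}\label{sec:global}

\subsection{Expression of $\hR$ in the frequency domain}

We return to $P=T$, and put $\Z=(\iota\bxi_k)_k$. We identify
$\ba=(\ba_0^\top,\ldots,\ba_{L-1}^\top)^\top\in\Cbb^{ML}$ with the polynomial
$\sum_l\ba_lz^l$. The normalized Fourier transform of the cyclic convolution
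$c_j=\sum_l\ba_l^\top\by_{(j-l)\bmod T}$ is $\bxi_k^\top\ba(\omega_k)$.

In the circulant case, $\ba^\top\Y=(c_j)_{0\le j<T}$. In the Toeplitz case, we shift time
by $L-1$, which does not change the law of $\Y$, and get
$\ba^\top\Y=(c_j)_{L-1\le j<T}$. Discarding $c_0,\ldots,c_{L-2}$ amounts to adding
arbitrary numbers to them and minimizing the norm. Parseval's identity thus gives
\begin{equation}\label{eq:form}
\frac NT\,\ba^\top\hR\,\bar\ba=
\begin{cases}
q_\Z(\ba)&\text{in the circulant case,}\\
\min_{p\in\Pc_{L-2}}q_\Z\big((\ba^\top,p)^\top\big)&\text{in the Toeplitz case.}
\end{cases}
\end{equation}
A Toeplitz matrix with $M$ channels therefore behaves as a circulant matrix with $M+1$
channels, the last one being constant.

\subsection{The bands located near $0$ and $T/2$}

In the real case, we call $j$ \emph{exceptional} if its band contains two frequencies,
possibly equal, whose sum is $0$ modulo $T$. In the complex case no $j$ is exceptional.
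Theorem \ref{th:vol} does not apply to exceptional bands, because their entries are not
free. The following estimate, proved in Appendix \ref{app:exc}, is sufficient.

\begin{lemma}\label{le:exc}
Let $\gamma\in(0,1/d)$ and $C_1>0$. With high probability,
$\varrho_\gamma(\iota\X_j)\ge C_1e^{-h}$ for all exceptional $j$.
\end{lemma}

\subsection{Number of small eigenvalues}

\begin{theorem}\label{th:main}
Under Assumptions \ref{as:e}--\ref{as:regime}, and with $\kappa$ given by
\eqref{eq:kappa}, for each $\epsilon>0$, with high probability,
\[
\big\lfloor Ne^{-(\kappa+\epsilon)h^2}\big\rfloor\le\Kc_N(h)\le
Ne^{-(\kappa-\epsilon)h^2}.
\]
\end{theorem}

\begin{proof}
\textbf{Step 1: upper bound.} Choose $\gamma\in(\gamma_*,1/d)$ such that
$\kappa_d(\gamma)>\kappa-\epsilon/2$. By \eqref{eq:form}, Lemma \ref{le:loc}(a) and
\eqref{eq:compare}, with high probability,
\[
\Kc_N(h)\le\Kc_{L-1}(\Z,e^{-h})\le2d\;\#\{j:\varrho_\gamma(\iota\X_j)<C_1e^{-h}\}
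\]
for some constant $C_1$. With high probability, no exceptional $j$ contributes (Lemma
\ref{le:exc}), and at most $nTe^{-n^{3/2}}$ bands have a column of norm larger than $n$
(Proposition \ref{pr:rep}(ii)). For each nonexceptional $j$, the density of $\X_j$ is at
most $2$. By Theorem \ref{th:vol} with $K=n$, the expected number of the remaining
contributing indices is at most $Te^{-(\kappa-\epsilon/2)h^2}$. Markov's inequality and
\eqref{eq:scales} give the upper bound.

\textbf{Step 2: many bands are nearly singular.} For the lower bound, we may assume that
$Ne^{-(\kappa+\epsilon)h^2}\ge1$. Choose $\gamma\in(0,\gamma_*)$ such that
$\kappa_d(\gamma)<\kappa+\epsilon/2$, put $h'=h+\sqrt h$, and let
\[
\mathcal A=\{\X\in\Cbb^{M\times n}:\max_b|\bx_b|\le1,\
\varrho_\gamma(\iota\X)<e^{-h'}\}.
\]
Let $\mathcal J$ be the set of the multiples of $n$ in $[n,T/4]$. The corresponding bands
are disjoint and contained in $(0,T/2)$. For one or two of them, $\varphi_{\mathcal F}$ is
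the density of i.i.d.\ complex Gaussian entries with variance $1+s^2$. On $\mathcal A$ and
on $\mathcal A\times\mathcal A$, it is at least $C^{-n}=T^{-o(1)}$. Denote by $\pi_N$ the
Gaussian probability of $\mathcal A$. Proposition \ref{pr:rep}(iii) shows that, uniformly
in $j\ne j'$ in $\mathcal J$,
\[
\Pbb[\X_j\in\mathcal A]=(1+o(1))\pi_N,\qquad
\Pbb[\X_j\in\mathcal A,\ \X_{j'}\in\mathcal A]=(1+o(1))\pi_N^2 .
\]
By Theorem \ref{th:vol} with $K=1$, we have
$|\mathcal J|\pi_N\ge2Ne^{-(\kappa+\epsilon/2)h^2}\to+\infty$. Chebyshev's inequality
implies that, with high probability,
\[
J=\#\{j\in\mathcal J:\X_j\in\mathcal A\}\ge Ne^{-(\kappa+\epsilon/2)h^2}.
\]

\textbf{Step 3: lower bound.} Let $\tilde\Z$ be obtained from $\Z$ by replacing $\bxi_k$
with $0$ whenever $|\bx_k|>n$. This does not affect the $J$ bands above. With high
probability, the terms of $\tilde\Z$ are bounded by $Cn$. By \eqref{eq:compare} and Lemma
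\ref{le:loc}(b), there is a subspace of $\Pc^d_{L-2}$ of dimension $J$ on which
$q_{\tilde\Z}\le\tau^2\|\cdot\|^2$, with $\tau=Cne^{-h'}$.

In the Toeplitz case, an element $(\ba,p)$ of this subspace satisfies
$\|p\|\le\tau\|(\ba,p)\|+Cn\|\ba\|$, and hence $\|(\ba,p)\|\le Cn\|\ba\|$. In particular,
$(\ba,p)\mapsto\ba$ is injective on the subspace.

In both cases, we impose the linear conditions $\bxi_k^\top\ba(\omega_k)=0$ for the $k$
such that $|\bx_k|>n$. They ensure that $q_{\tilde\Z}=q_\Z$. By \eqref{eq:form} and
Proposition \ref{pr:rep}(ii),
\[
\ba^\top\hR\,\bar\ba\le Cn^4e^{-2h'}\|\ba\|^2\le e^{-2h}\|\ba\|^2
\]
on a subspace of dimension at least $J-Te^{-n^{3/2}}\ge Ne^{-(\kappa+\epsilon)h^2}$.
\end{proof}

\begin{corollary}\label{co:min}
Under Assumptions \ref{as:e} and \ref{as:H}, if $M$ is fixed and $ML/N\to c\in(0,1)$, then
\eqref{eq:min} holds.
\end{corollary}

\begin{proof}
Apply Theorem \ref{th:main} with $h^2=(1\pm\delta)\kappa^{-1}\log N$ and $\epsilon$ small
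with respect to $\delta$. With high probability, $\Kc_N(h)=0$ for the sign $+$, and
$\Kc_N(h)\ge1$ for the sign $-$.
\end{proof}

\begin{corollary}\label{co:tail}
Assume in addition that the empirical eigenvalue distribution of $\hR$ converges weakly in
probability to a deterministic law with distribution function $F$, as it does for $M=1$
and i.i.d.\ real entries \cite{BGS}. Then \eqref{eq:tail} holds.
\end{corollary}

\begin{proof}
Let $x_i=e^{-2h_i}\downarrow0$ be continuity points of $F$. For each fixed $i$,
$\Kc_N(h_i)/(ML)\to F(x_i)$ in probability. Let $i=i(N)\to+\infty$ take all large integer
values, so slowly that $h_i^3\le\log N$ and
\[
\Pbb\Big[\,\big|\Kc_N(h_i)/(ML)-F(x_i)\big|>e^{-h_i^3}\Big]\to0 .
\]
Theorem \ref{th:main} with $h_N=h_{i(N)}$ gives $\log F(x_i)\sim-\kappa h_i^2$. This holds
along every such sequence. As $F$ is monotone and its continuity points are dense,
\eqref{eq:tail} follows.
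\end{proof}

\section{Comparison with published simulations}\label{sec:num}

We have not run new simulations, but those of \cite{OK} provide a consistency check. In
the circulant case with $M=1$ and $100\le L\le700$, the logarithm of the median of
$\lambda_{\min}(\hR)$ is regressed there on $\log L$. The table compares the reported
slopes, in absolute value, with the constant
$2/\sqrt\kappa=(2\log\frac{1+c}{1-c})^{1/2}$.
\[
\begin{array}{l|cccc}
c&1/2&1/3&1/5&1/10\\\hline
\text{slope reported in \cite{OK}}&0.24&0.19&0.14&0.10\\
2/\sqrt\kappa&1.48&1.18&0.90&0.63\\
\text{ratio}&0.16&0.16&0.16&0.16
\end{array}
\]
On such a short range, $\sqrt{\log N}$ is almost an affine function of $\log N$, which
accounts for the apparent power law. A formal differentiation of \eqref{eq:min} predicts
the ratio $1/(2\sqrt{\log N})$, which lies between $0.17$ and $0.22$ for these dimensions.
The dependence on $c$ is thus well reproduced, although a first order result cannot be
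expected to be accurate at these sizes.

\appendix
\section{Appendix}

\subsection{Proof of Lemma \ref{le:loc}}\label{app:loc}

(a) Let $f$ be a nonzero function supported in $(0,\delta)$, in a Gevrey class of order
between $1$ and $5/4$ (see \cite[Section 1.3]{H}). The sequence
$\chi(b)=\int_0^\delta f(\nu)e^{2i\pi b\nu}d\nu$ satisfies
$|\chi(b)|\le Ce^{-|b|^{4/5}}$. We normalize it so that $\sum_b|\chi(b)|^2=1$. For
$n\ge n_0(\delta)$, we have $\sum_{|b|>B/2}b^2|\chi(b)|^2\le\tau^2/4$.

For $\ba\in\Pc^d_\ell$, the sequences $\bu_j(b)=P^{-1/2}\chi(b)\ba(\omega_{j+b})$ have
spectrum in $[0,\gamma]$, and $\sum_{j\bmod P}\|\bu_j\|^2=\|\ba\|^2$. We use them in
\eqref{eq:rho} and sum over $j$, which gives
\[
\sum_j\varrho_\gamma(\Z_j)^2\|\bu_j\|^2\le q_\Z(\ba)+\tfrac{\tau^2}4\|\ba\|^2 .
\]
Let $\mathcal B=\{j:\varrho_\gamma(\Z_j)<\tau\}$. On a subspace where
$q_\Z(\ba)\le\frac{\tau^2}4\|\ba\|^2$, we get
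$\sum_{j\in\mathcal B}\|\bu_j\|^2\ge\frac12\|\ba\|^2$. Each form $\ba\mapsto\|\bu_j\|^2$
has trace $d(\ell+1)/P\le d$. The dimension of the subspace is thus at most
$2d|\mathcal B|$.

(b) For each of the $J$ bands, choose a unit norm sequence $\bu_j$ for which the
expression in \eqref{eq:rho} is less than $\tau^2$. These sequences are summable. For
$\beta\in\Cbb^J$, define
\[
\mathbf v(k)=\sum_j\sum_{i\in\Zbb}\beta_j\,\bu_j(k-j+iP).
\]
By the Poisson formula, $\mathbf v(k)=\ba(\omega_k)$ for a polynomial $\ba$ of degree at
most $\lfloor\gamma P\rfloor$, which depends linearly on $\beta$. Write
$\mathbf v=\mathbf v'+\mathbf v''$, where $\mathbf v'$ collects the terms such that
$|k-j+iP|\le B/2$. The norms below are $\ell^2$ norms over one period. The bands being
disjoint, $\|\mathbf v'\|\ge(1-\tau)|\beta|$ and
$\|(\bz_k^\top\mathbf v'(k))_k\|\le\tau|\beta|$. For fixed $k$, the integers $k-j+iP$ are
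distinct, and the Cauchy-Schwarz inequality gives
\[
\|\mathbf v''\|^2\le\Big(\sum_{|b|>B/2}b^{-2}\Big)\sum_j|\beta_j|^2
\sum_{|b|>B/2}b^2|\bu_j(b)|^2\le\tau^2|\beta|^2 .
\]
Hence $\|\mathbf v\|\ge|\beta|/2$ and
$\|(\bz_k^\top\mathbf v(k))_k\|\le(1+K)\tau|\beta|$, which proves (b). \qed

\subsection{Proof of Lemma \ref{le:exc}}\label{app:exc}

Each exceptional band is contained in one of the two sets
$\mathcal F=\{k\in\Zbb:|k-k_0|\le B\}$, where $k_0\in\{0,T/2\}$. Fix one of them. Put
$P=|\mathcal F|\in\{2B,2B+1\}$, and let $\Z'$ be the $P$--periodic extension of
$(\iota\bx_k)_{k\in\mathcal F}$. By Chebyshev's inequality,
$\max_{k\in\mathcal F}|\bx_k|\le n$ with probability $1-\Oc(1/n)$, and we work on this
event. Let $\ell=\lfloor\gamma P\rfloor$ and $\ell'=\lfloor P/d\rfloor-1$, so that
$\ell'-\ell\ge n/C$. Let $Q$ be the matrix of the form $q_{\Z'}$ on $\Pc^d_{\ell'}$. We
show that a nearly singular band makes $\det Q$ small, and then that this is unlikely.

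Assume that a band contained in $\mathcal F$ satisfies $\varrho_\gamma<C_1e^{-h}$. Lemma
\ref{le:loc}(b) provides $\ba\in\Pc^d_\ell$ such that $\|\ba\|=e^{h/2}$ and
$q_{\Z'}(\ba)\le1$. Let $W$ be the map $x\in\Pc_{\ell'-\ell}\mapsto x\ba$. Then
$\|W^*QW\|\le P$ and $\|Q\|\le Cn^2$, so that
$\|Q^{1/2}(I+WW^*)Q^{1/2}\|\le Cn^2$. Denoting by $\phi$ the spectral factor of $\ba$, we
obtain from \eqref{eq:szego} that
\[
\det Q\lesssim\frac1{\det(I+W^*W)}=\frac1{D_{\ell'-\ell+1}(|\phi|^2)}
\le G_\phi^{-(\ell'-\ell)}.
\]
Lemma \ref{le:ext}, with $(P,h/2)$ in place of $(n,h)$, shows that
$n\log G_\phi\ge h^2/C$. Hence $\det Q\le e^{-h^2/C_2}$ for some constant $C_2$.

Now $\det Q$ is a polynomial in the $MP$ free coordinates of
$(\bx_k)_{k\in\mathcal F}$. Each coordinate enters at most two of the $\bx_k$. By the
Cauchy-Binet formula, the degree in each coordinate is therefore at most $4$. Consider the
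point where the $m$th entry of $\bx_k$ is $\exp(2i\pi m(\ell'+1)(k-k_0)/P)$,
$1\le m\le M$. It satisfies the conjugation relations, and at this point $Q=I$, because
$d(\ell'+1)\le P$. Some coefficient of $\det Q$ thus has modulus at least $5^{-MP}$.

If $p$ is a polynomial of degree at most $4$ in one variable and $p_i$ is any of its
coefficients, then $\int_{-n}^n|p|^{-1/5}\le Cn|p_i|^{-1/5}$. This follows by rescaling to
$[-1,1]$, factorizing $p$ and applying H\"older's inequality. Integrating one coordinate
after the other, we get $\int_{[-n,n]^{MP}}(\det Q)^{-1/5}\lesssim1$. The part of this
cube where $\det Q\le e^{-h^2/C_2}$ consequently has volume $\lesssim e^{-h^2/(5C_2)}$,
which tends to $0$ by \eqref{eq:scales}. Since $f_{\mathcal F}\le2$, the lemma follows.
\qed

\end{document}
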